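\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Cor}{Cor}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\IN}[1]{I^{N}_{#1}}

\newtheorem{Thm}{Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title[Polygonal functional equations from a gauge transformation]
{Functional equations of polygonal type from a gauge transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, computer-free construction of cyclically symmetric functional
equations of polygonal type in weights 5, 6 and 7, and obtain the associated
depth reductions in every weight. Both come from one power series identity,
proved by shifting the exponent of a triangular differential equation.
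\end{abstract}
\maketitle

\section{Introduction}
The proof by Goncharov and Rudenko~\cite{GR} of Zagier's conjecture in weight~4
rests on a functional equation $\Qb_4$ whose terms are indexed by dissected
polygons. Charlton, Gangl and Radchenko~\cite{CGR} found cyclically symmetric
analogues $\Qb_5$, $\Qb_6$, $\Qb_6^4$ and $\Qb_7$ by computer, and used them to
reduce the depth of multiple polylogarithms.

The known conceptual route to such equations has two parts. Matveiakin and
Rudenko~\cite{MR} prove a combinatorial relation between quadrangular
polylogarithms. Rudenko's quadrangulation formula~\cite[Theorem~1.2]{Ru} then
expresses these functions through polylogarithms of cyclic ratios. The second
part is the difficult one. It uses a Hopf algebra of formal quadrangular
polylogarithms, the computation of the coproducts of both sides, and a rigidity
argument.

We replace this part by a few lines of matrix algebra (Theorem~\ref{thm:one}).
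If one sums over \emph{all} dissections into even polygons, the partial sums of
the resulting series satisfy a matrix recursion. That recursion is a gauge
transformation of a linear differential equation, of the classical Schlesinger
type (cf.~\cite{JM}). This observation is the new ingredient. The correlator in
Theorem~\ref{thm:one} is Rudenko's, Theorem~\ref{thm:all} is a rearrangement of
the relation of~\cite{MR}, and the depth bound in Corollary~\ref{cor:depth},
with the strategy for deducing it, is due to Rudenko.

In Section~\ref{sec:567} we obtain versions of all four identities
of~\cite{CGR}, with the functions, the kind of arguments, the kind of top layer
and the cyclic symmetry described there. One limitation should be stated.
Identities with these properties are not unique, and the representatives chosen
in~\cite{CGR} are recorded in figures that were not available to us. We do not
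claim term-by-term agreement with those figures, nor the numbers of terms and
cyclic orbits reported there.

\section{Polygon sums and identities of type $\Qb_n$}\label{sec:notation}
Let $I(a;z_1,\dots,z_n;b)=\int_{a<t_1<\dots<t_n<b}\prod dt_i/(t_i-z_i)$,
shuffle-regularized as usual, with $I(a;a;b)=\log(b-a)$. We write $0^k$ for a
string of $k$ zeros and use the notation of~\cite{CGR}:
\begin{align*}
I_{n_1,\dots,n_r}(z_1,\dots,z_r)&=I(0;z_1,0^{n_1-1},\dots,z_r,0^{n_r-1};1),\\
\IN{n_1,\dots,n_r}(a_1,\dots,a_r)&=I_{n_1,\dots,n_r}
 (a_1,(a_2\cdots a_r)^{-1},(a_2\cdots a_{r-1})^{-1},\dots,a_2^{-1}),\\
[x_1,\dots,x_{2m}]&=(-1)^m\frac{(x_1-x_2)(x_3-x_4)\cdots(x_{2m-1}-x_{2m})}
 {(x_2-x_3)(x_4-x_5)\cdots(x_{2m}-x_1)}.
\end{align*}
The last expression is the \emph{cyclic ratio}; a cyclic shift inverts it.
Arguments lie in a field of rational functions over $\mathbb C$, and the $x_i$
are independent variables. The sign $\equiv$ (``modulo products'') means equality
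of symbols modulo shuffle products, so constants are ignored.

A \emph{dissection} of an even polygon is a subdivision into even polygons, its
\emph{cells}, by a possibly empty set of non-crossing diagonals. Following the
description in~\cite[\S2]{CGR}, we call an identity of weight $n$ and depth $d$
\emph{of polygonal type} if
\begin{enumerate}
\item[(i)] each term is a rational multiple of a function $I^N$ evaluated at
cyclic ratios of the cells of a dissection of a subpolygon, one for each cell;
\item[(ii)] the terms of depth $d$ are values of $\IN{n-d+1,1,\dots,1}$ at
quadrangulations of $(2d+2)$-gons, and every quadrangulation of every such
subpolygon occurs.
\end{enumerate}

\subsection{Correlators}
We use the following standard properties of the symbols of Goncharov's
correlators $\Cor(z_0,\dots,z_n)$ of weight $n\ge2$; see \cite{Go},
\cite[\S2]{GR} and \cite[\S2.1]{MR}.
\begin{enumerate}
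\item[(a)] They are invariant under cyclic shifts and affine maps, and reversal
multiplies them by $(-1)^{n+1}$. In particular they vanish if at most two
distinct points occur.
\item[(b)] $I(a;z_1,\dots,z_n;b)\equiv\Cor(z_1,\dots,z_n,b)-\Cor(z_1,\dots,z_n,a)$.
\item[(c)] Inserting one point into each of the $n$ gaps of a cyclic word of
length $n$ gives $n$ correlators with sum zero.
\item[(d)] Specialization of a variable, to a rational function of the others
or to $\infty$, is a linear map on symbols. It sends $\Cor(z_0,\dots,z_n)$ to
the correlator of the specialized points if these are finite and not all equal.
\end{enumerate}

Fix $n$. Let $\langle a_1,\dots,a_r\rangle_j$ be the $\mathbb Q$-span of the
weight $n$ correlators
\[
\Cor(0^{j_0},z_0,0^{j_1},z_1,\dots,0^{j_r},z_r),\qquad z_i/z_{i-1}=a_i,\quad j_0\ge j.
\]
By reversal, it equals $\langle a_r^{-1},\dots,a_1^{-1}\rangle_j$.

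\begin{Prop}\label{prop:conv}
Every element of $\langle a_1,\dots,a_r\rangle_j$ is a linear combination of the
functions $\IN{n_1,\dots,n_l}(a_l\cdots a_r,\,a_{l-1},\dots,a_1)$ with
$1\le l\le r$ and $n_1>j$.
\end{Prop}
\begin{proof}
Applying (c) to the point $0$ moves a zero from the last block into the others,
so we may assume $j_r=0$. After scaling to $z_{r-1}=1$, (a) and (b) give
\begin{multline}\label{eq:conv}
\Cor(0^{j_0},z_0,\dots,0^{j_{r-1}},z_{r-1},z_r)
-\Cor(0^{j_0},z_0,\dots,0^{j_{r-1}},0,z_r)\\
\equiv\IN{j_0+1,\dots,j_{r-1}+1}(a_r,\dots,a_1).
\end{multline}
The second correlator vanishes if $r=1$, and otherwise lies in
$\langle a_1,\dots,a_{r-2},a_{r-1}a_r\rangle_j$. Induct on~$r$.
\end{proof}

Attach non-commuting letters $e_i$ to the points $x_i$, and put
\[
g_i=1-e_i,\qquad h_{ij}=g_ig_j^{-1}-1=(e_j-e_i)g_j^{-1}.
\]
For a power series $W$ in these letters, $\Cor_n(W)$ is obtained by applying
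$\Cor$ linearly to the words of length $n+1$ and discarding the other words.

\subsection{Sums over dissections}
Consider a dissection of the polygon $(x_1,\dots,x_{2d+2})$. The indices of the
vertices of a cell $c$ alternate in parity. Let $2k_c+2$ be their number, so that
$\sum k_c=d$, and let $\rho_c$ be the cyclic ratio of $c$ read from an odd
vertex. A diagonal occurs in the numerator of $\rho_c$ for one adjacent cell
$c$, and in the denominator of $\rho_{c'}$ for the other. We then write
$c\to c'$. Removing the diagonal gives a cell with ratio $\rho_c\rho_{c'}$ and
$k=k_c+k_{c'}$.

Give each cell a label $m_c\ge1$. We write $\{c<c'\}$ for the indicator function
of $m_c<m_{c'}$, and similarly for other inequalities. If $\chi$ depends only on
the relative order of the labels, put
\[
Z(\chi)=\sum_{(m_c)}\chi\cdot\prod_c\Bigl(\frac{s}{s+m_c}\Bigr)^{k_c}\rho_c^{m_c}
=\sum_{n\ge d}Z_n(\chi)\,s^n ,
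\]
where $s$ is a formal variable. Sort the labels, and treat cells with equal
labels as one cell by multiplying their $\rho$'s and adding their $k$'s. This
writes $\chi$ as a combination of chains. For a chain, termwise integration
starting from $\sum_j s^jI(0;0^j;t)=t^s$ gives
\begin{equation}\label{eq:chain}
\begin{split}
Z_n\{c_1<\dots<c_r\}
&=(-1)^rI(0;0^{n-d},z_0,0^{k_1-1},\dots,z_{r-1},0^{k_r-1};1)\\
&\equiv(-1)^r\bigl(K(c_1,\dots,c_r)-K(c_1,\dots,c_{r-1})\bigr).
\end{split}
\end{equation}
Here $k_i=k_{c_i}$, $z_i=(\rho_{c_{i+1}}\cdots\rho_{c_r})^{-1}$, and
\[
K(c_1,\dots,c_r)=\Cor(0^{\,n-k_1-\dots-k_r},z_0,0^{k_1-1},z_1,\dots,0^{k_r-1},z_r).
\]
The $\rho_c$ of one dissection are independent variables, and \eqref{eq:chain}
defines $Z_n(\chi)$ beyond the domain of convergence.

Suppose that $\chi$ has one factor for each edge of some tree on the set of
cells. Omitting a factor splits $Z(\chi)$ into a product of two series without
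constant term. Hence, modulo products,
\begin{equation}\label{eq:flip}
\text{any factor $\{c<c'\}$ may be exchanged with $\{c<c'\}-1=-\{c'\le c\}$.}
\end{equation}
Finally, we define the \emph{polygon sum}
\[
T_n(x_1,\dots,x_{2d+2})=\sum_{\text{dissections}}Z_n\Bigl(\prod_{c\to c'}\{c<c'\}\Bigr),
\]
which is zero for $n<d$. For example,
$T_n(x_1,\dots,x_4)=(-1)^{n-1}\Li_n([x_1,x_2,x_3,x_4])$.

\section{Identity for a single polygon}
The right-hand side below is $(-1)^d$ times the quadrangular polylogarithm
of~\cite{Ru}, so the theorem is a variant of the quadrangulation formula.

\begin{Thm}\label{thm:one}
For $n\ge2$ and $d\ge1$ we have
\[
T_n(x_1,\dots,x_{2d+2})\equiv-\Cor_n(h_{12}h_{34}\cdots h_{2d+1,2d+2}).
\]
\end{Thm}
\begin{proof}
Renumber the vertex $2d+2$ as $0$, and put $u=x_{2d+1}$ and $t=u-x_0$. We vary
$u$ near $x_0$, keeping the other points fixed.

\smallskip\noindent\emph{Step 1: rooting.}
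Let $0\le i<j\le 2d+1$ with $j-i\ge3$ odd. Root a dissection $D$ of the polygon
$(i,i+1,\dots,j)$ at the cell containing the side $(i,j)$. Each diagonal
$(k,l)$, $k<l$, separates a cell $c$ from its parent $p$. The arrow is $c\to p$
if $k$ is even and $p\to c$ if $k$ is odd. Set
\[
\chi_D=\prod_{k\text{ even}}\{c<p\}\prod_{k\text{ odd}}\bigl(-\{c\le p\}\bigr),
\qquad \varphi(i,j)=(-1)^i\sum_DZ(\chi_D).
\]
By \eqref{eq:flip}, the coefficient of $s^n$ in $\Phi=\varphi(0,2d+1)$ is
$T_n$ modulo products.

The labels now weakly decrease away from the root. In a term of $\Phi$ with root
label $m$, the cells with label at least $\mu$ therefore form, for each
$\mu\le m$, a polygon with side $(0,2d+1)$. Its cyclic ratio is $O(t)$, and
$\prod\rho_c^{m_c}$ is the product of these $m$ ratios. Thus the term is
$O(t^m)$, and the series converges for small $t$.

Define $J$ linearly by
$J(e_{i_1}\cdots e_{i_n})=s^nI(x_0;x_{i_1},\dots,x_{i_n};u)$. We shall prove the
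exact identity
\begin{equation}\label{eq:exact}
t^s\,\Phi=J(W_d),\qquad\text{where}\quad W_k=g_0^{-1}h_{12}h_{34}\cdots h_{2k-1,2k}.
\end{equation}
This suffices: the factor $t^s$ contributes only products, so (b) and cyclic
symmetry give
\[
T_n\equiv\Cor_n\bigl(W_d\,(e_{2d+1}-e_0)\bigr)
=-\Cor_n(h_{12}\cdots h_{2d-1,2d}\,h_{2d+1,0}).
\]

\smallskip\noindent\emph{Step 2: a recursion for the partial sums.}
For $m\ge0$, let $\varphi_m(i,j)$ be the part of $\varphi(i,j)$ with all labels
at most $m$, and put $\varphi_m(i,i+1)=1$. Write $\sigma=s+m$. Removing a root
cell with label $m\ge1$ gives
\begin{equation}\label{eq:rec}
\varphi_m(i,j)-\varphi_{m-1}(i,j)=(-1)^i\sum_c\Bigl(\frac s\sigma\Bigr)^k\rho_c^m
\prod_{i_\nu\text{ even}}\varphi_{m-1}(i_\nu,i_{\nu+1})
\prod_{i_\nu\text{ odd}}\varphi_m(i_\nu,i_{\nu+1}),
\end{equation}
where $c=(i=i_0<\dots<i_{2k+1}=j)$ runs over the possible root cells, $k\ge1$,
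and $0\le\nu\le2k$. Put $w_{ij}=(x_j-x_i)^{-1}$ for even $i$ and
$w_{ij}=x_i-x_j$ for odd $i$. Then
\[
w_{ij}\,\rho_c=w_{i_0i_1}w_{i_1i_2}\cdots w_{i_{2k}i_{2k+1}},
\]
so \eqref{eq:rec} multiplied by $w_{ij}^m$ is a geometric series of matrices.

Explicitly, use the indices $0,\dots,2d$ and let $X=\operatorname{diag}(x_i)$,
$R=(u-X)^{-1}$. For $i<j$ of opposite parity put
\[
(B_m)_{ij}=w_{ij}^m\varphi_m(i,j),\quad (P_m)_{ij}=w_{ij}^m\varphi_{m-1}(i,j)
\quad(i\text{ even}),\qquad
(C_m)_{ij}=w_{ij}^m\varphi_m(i,j)\quad(i\text{ odd}),
\]
all other entries being zero. These three matrices do not depend on $u$. Let
$b_m$ be the column given by the formula for $B_m$ with $j=2d+1$. With the
unipotent matrix $G=1-\frac s\sigma P_mC_m$, we have
\begin{equation}\label{eq:mat}
B_m=G^{-1}P_m,\qquad b_m=G^{-1}R\,b_{m-1},\qquad
[X,C_{m-1}]=C_mG^{-1},\qquad [P_m,X]=B_{m-1}.
\end{equation}
The first two equations are \eqref{eq:rec} for even $i$, the third is
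\eqref{eq:rec} for odd $i$, and the last is the definition of~$P_m$.

\smallskip\noindent\emph{Step 3: the gauge transformation.}
Consider, for row vectors $y(u)$, the equations
\[
y'=yA_m,\qquad A_m=(s+m)R+sB_m[C_m,R].
\]
The first equation of \eqref{eq:mat} gives
\[
GA_m=\sigma R-sP_mRC_m=\sigma RG+s[R,P_m]C_m .
\]
Since $[R,Y]=R[X,Y]R$ for every matrix $Y$, the last two then give
\[
R^{-1}GA_mG^{-1}R=\sigma R-sB_{m-1}R[X,C_{m-1}]R=A_{m-1}+R .
\]
As $R'=-R^2$, the map $y\mapsto yG^{-1}R$ sends solutions for $A_m$ to solutions
for $A_{m-1}$.

Row $0$ and column $0$ of $C_m$ vanish. Hence the only pole of $A_m$ at $t=0$ is
in the entry $(A_m)_{00}=\sigma/t$, and the rest of column $0$ is zero. Comparing
coefficients shows that there is a unique solution
\[
y_m=t^{s+m}\bigl((1,0,\dots,0)+O(t)\bigr),
\]
where the bracket is a power series in $t$, and that its entry of index $0$ is
exactly $t^{s+m}$. By uniqueness, $y_mG^{-1}R=y_{m-1}$. By the second equation of
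\eqref{eq:mat}, \emph{the scalar $y_mb_m$ is therefore independent of $m$}. The
entries of $b_m$ of positive index do not involve $x_0$ and are regular at
$t=0$. So
\[
(y_0)_{2d}=y_0b_0=y_mb_m=t^s\bigl(\varphi_m(0,2d+1)+O(t^{m+1})\bigr).
\]
Letting $m\to\infty$ gives $(y_0)_{2d}=t^s\Phi$.

On the other hand, the non-zero entries of $B_0$ and $C_0$ are $1$'s on the
superdiagonal. The entries $f_k=(y_0)_{2k}$ thus satisfy $f_0=t^s$ and
\[
f_k'=\frac{s}{u-x_{2k}}f_k+\Bigl(\frac{s}{u-x_{2k}}-\frac{s}{u-x_{2k-1}}\Bigr)f_{k-1},
\qquad f_k=t^s\,O(t)\qquad(k\ge1).
\]
So do the $J(W_k)$, because $W_k=W_ke_{2k}+W_{k-1}(e_{2k}-e_{2k-1})$. Hence
$f_d=J(W_d)$, which proves~\eqref{eq:exact}.
\end{proof}

\section{Identity in weight $n$}
Define
\[
E_n(x_1,\dots,x_M)=\sum(-1)^{i_1+\dots+i_{2r}}\,T_n(x_{i_1},\dots,x_{i_{2r}}),
\]
where the sum is over all $r\ge2$ and $0=i_0<i_1<\dots<i_{2r}<i_{2r+1}=M+1$ with
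$i_{2k+1}-i_{2k}\le2$ for $0\le k\le r$. For $n=2$, $M=5$ the next theorem is the
five-term relation.

\begin{Thm}\label{thm:all}
If $n\ge2$ and $M\ge n+3$, then $E_n(x_1,\dots,x_M)\equiv0$.
\end{Thm}
\begin{proof}
Every word in the product
\[
h_{12}h_{23}\cdots h_{M-1,M}=\sum_S(-1)^{M-1-|S|}\prod_{(i,i+1)\in S}g_ig_{i+1}^{-1}
\]
has length at least $M-1>n+1$, so $\Cor_n$ kills it. Here $S$ runs over the sets
of edges of the path $1,\dots,M$. A maximal run of $S$ from $i$ to $j$
telescopes to $1+h_{ij}$. Expand these factors too.

The product $h_{i_1i_2}\cdots h_{i_{2r-1}i_{2r}}$ arises from the sets $S$ that
contain the $r$ corresponding runs and omit the edges adjacent to them. If some
edge remains free, the signs cancel. No edge is free exactly when all
$i_{2k+1}-i_{2k}\le2$, and then the coefficient is
$(-1)^{M-1+i_1+\dots+i_{2r}}$. The terms with $r\le1$ contribute nothing, by (a).
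Apply Theorem~\ref{thm:one} to the others.
\end{proof}

\subsection{Reduction to depth $\lfloor n/2\rfloor$}
\begin{Coro}\label{cor:depth}
Let $n\ge2$ and $d=\lfloor n/2\rfloor$. Modulo products, every multiple
polylogarithm of weight $n$ is a linear combination of functions
$I_{n_1,\dots,n_r}$ with $n_1>n-d$, and hence with $r\le d$.
\end{Coro}
\begin{proof}
Let $V$ be the span of all $\Cor(0^{n-d},z_0,\dots,z_d)$, where some $z_i$ may
be zero. By (b) and Proposition~\ref{prop:conv}, it suffices to show that $V$
contains every correlator of weight $n$. The space $V$ is stable under
specialization: scale the $z_i$ so that their limits are finite and not all
zero, and use (d).

By \eqref{eq:chain}, $V$ contains $T_n$ for every polygon with at most $2d+2$
vertices. Expanding $\prod_k(1+h_{2k-1,2k})$ and using Theorem~\ref{thm:one}, we
get
\[
\Cor_n(g_1g_2^{-1}\cdots g_{2d+1}g_{2d+2}^{-1})\in V .
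\]
Note that $n+1\le2d+2$. For each $i\le n+1$ in turn, subtract the same
expression with $x_i$ replaced by a new variable $x_i'$. Each of the first $n+1$
factors then begins with $\pm(e_i-e_i')$, so
\[
\Cor_n\bigl((e_1-e_1')\cdots(e_{n+1}-e_{n+1}')\bigr)\in V .
\]
Send the $x_i'$ to $\infty$ one at a time. After scaling, a correlator containing
$x_i'$ specializes to $\Cor(0^n,1)=0$. What remains is
$\Cor(x_1,\dots,x_{n+1})\in V$, and this specializes to every non-zero
correlator.
\end{proof}

Thus $I_{4,1},I_5$ suffice in weight~5, $I_{4,1,1},I_{4,2},I_{5,1},I_6$ in
weight~6, and $I_{5,1,1},I_{5,2},I_{6,1},I_7$ in weight~7. These are the two
corollaries and the concluding remark of~\cite{CGR}.

\section{Identities in weights 5, 6 and 7}\label{sec:567}
We now take the following parameters.
\[
\begin{array}{c|cccc|l}
 &n&d&M&\varepsilon&\text{functions used in \cite{CGR}}\\ \hline
\Qb_5&5&3&8&+1&\IN{3,1,1},\ \IN{3,2},\ \IN{4,1},\ \IN{5}\\[2pt]
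\Qb_6&6&3&9&+1&\IN{4,1,1},\ \IN{4,2},\ \IN{5,1},\ \IN{6}\\[2pt]
\Qb_6^4&6&4&10&-1&\IN{3,1,1,1},\ \IN{3,2,1},\ \IN{4,1,1},\ \IN{3,3},\ \IN{4,2},\ \IN{5,1},\ \IN{6}\\[2pt]
\Qb_7&7&4&10&+1&\IN{4,1,1,1},\ \IN{4,2,1},\ \IN{5,1,1},\ \IN{4,3},\ \IN{5,2},\ \IN{6,1},\ \IN{7}
\end{array}
\]

\begin{Thm}\label{thm:567}
In each of the four cases, with indices taken modulo $M$,
\begin{equation}\label{eq:Q}
\sum_{j=1}^{M}\varepsilon^jE_n(x_{1+j},\dots,x_{M+j})\equiv0 .
\end{equation}
Expanding $E_n$ in the functions $I^N$ makes this a cyclically symmetric (for
$\varepsilon=-1$, signed) identity of polygonal type, of weight $n$ and depth
$d$, in which every first index exceeds $n-d$.
\end{Thm}
\begin{proof}
The identity holds by Theorem~\ref{thm:all}. We expand $E_n$ once and use the
same expansion in each rotation. It remains to check (i) and (ii).

\smallskip\noindent(i)
A dissection occurring in $E_n$ has at most four cells, so its dual tree is a
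path or a star with three leaves. For a path $c_1,\dots,c_r$, rule
\eqref{eq:flip} turns the summation condition into
$\pm\{c_1\prec\dots\prec c_r\}$, where each $\prec$ is $<$ or $\le$.

The centre $o$ of a star is a quadrangle, with two sides in the numerator and
two in the denominator. We can therefore name the leaves $\alpha,\beta,\gamma$
so that $\alpha\to o\to\gamma$. By \eqref{eq:flip}, the condition becomes, up to
sign,
\[
\{\alpha<o\}\{\beta\prec o\}\{o<\gamma\}
=\{\alpha<\beta\prec o<\gamma\}+\{\beta\le\alpha<o<\gamma\},
\]
and we exchange the last term for $-\{\gamma\le o\le\alpha<\beta\}$.

In all these chains only adjacent cells can have equal labels, and such cells
merge into one. We are left with sums \eqref{eq:chain} over the cells of a
dissection. In each resulting $K$, every initial segment of the sequence of
cells forms a polygon, except in $K(\alpha,\beta,o,\gamma)$ and
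$K(\alpha,\beta,o)$, where every final segment does. Apply
Proposition~\ref{prop:conv} with $j=n-d$ directly to these two, and after
reversal to all the others. This gives (i) and the bound on the first index.

\smallskip\noindent(ii)
A term of depth $d$ is necessarily a value of $\IN{n-d+1,1,\dots,1}$ at a
quadrangulation of a $(2d+2)$-gon. Fix such a quadrangulation, with cross-ratios
$\rho_c$. To see that its terms do not all cancel, take indeterminates $\tau_c$
and assign to $I^N(\rho_{c_d}^{\eta},\dots,\rho_{c_1}^{\eta})$, $\eta=\pm1$, the
\emph{value}
\[
\eta^{\,n-d}\prod_{i=1}^{d-1}(\tau_{c_{i+1}}-\tau_{c_i})^{-1}
\]
(the familiar Parke--Taylor factor). By \eqref{eq:chain} and \eqref{eq:conv},
the chain $\{c_1<\dots<c_d\}$ contributes
$(-1)^dI^N(\rho_{c_d},\dots,\rho_{c_1})$ or, after reversal,
$(-1)^{d+n+1}I^N(\rho_{c_1}^{-1},\dots,\rho_{c_d}^{-1})$. These have the same
value. The total value of our quadrangulation in $T_n$ is therefore
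\[
(-1)^d\prod_{c\to c'}(\tau_{c'}-\tau_c)^{-1}\ne0 .
\]
This is immediate for a path, and for the star it follows from
\[
\frac1{\tau_\beta-\tau_\alpha}\Bigl(\frac1{\tau_o-\tau_\beta}-\frac1{\tau_o-\tau_\alpha}\Bigr)
=\frac1{(\tau_o-\tau_\alpha)(\tau_o-\tau_\beta)}.
\]

Shifting the numbering of the $(2d+2)$-gon by one inverts every $\rho_c$ and
reverses all $d-1$ arrows, so it multiplies the value by $(-1)^{n-1}$. For even
$M$ this sign is $\varepsilon$. For $M=9$, the octagon omitting position $i$ has
coefficient $(-1)^{i+1}$ in $E_6$. A rotation either changes $i$ by one and
shifts the numbering, giving two minus signs, or moves $i$ between $1$ and $9$
and keeps the numbering. In every case the $M$ summands of \eqref{eq:Q}
contribute the same non-zero value.
\end{proof}

The only function allowed by Theorem~\ref{thm:567} and absent from the table is
$\IN{n-3,1,2}$, for $d=4$.

\begin{Prop}
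For $d=4$ the expansion can be chosen without $\IN{n-3,1,2}$.
\end{Prop}
\begin{proof}
This function can only come from a term $K$ whose cells are a hexagon $H$ and
two quadrangles $p,q$. Such terms arise from \eqref{eq:chain}, or as the
remainder in \eqref{eq:conv}.

If $p$ and $q$ are adjacent, the term comes from a path, and $H$ is at one end
of the sequence. Applying \eqref{eq:conv} at the other end gives
$\pm\IN{n-3,2,1}$ and a term with two cells.

Otherwise $H$ is adjacent to both. Cut it into quadrangles $p',q'$ so that
$p,p',q',q$ is a path. By \eqref{eq:flip},
\[
Z_n\{p<H<q\}\equiv-Z_n\{q\le q'<p'\le p\}-Z_n\{p<p'<q'<q\}.
\]
This reduces $K(p,H,q)$ to the previous case. The two new terms of depth~4 have
total value zero, so (ii) is unaffected. Next, expanding $Z_n(1)\equiv0$ for the
two cells $p,q$, and $Z_n(\{p<H\}\{q<H\})\equiv-Z_n\{p<H\le q\}$, by
\eqref{eq:chain} gives
\[
K(p,q,H)\equiv Z_n\{p<H\le q\}+K(p)+K(q)-\bigl(K(q,p,H)-K(q\cup p,H)\bigr).
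\]
The bracket is $\pm\IN{n-3,2,1}(\rho_q^{-1},\rho_p^{-1},\rho_H^{-1})$, by
reversal and \eqref{eq:conv}. Finally, $K(H,p,q)$ is treated in the same way
after reversal, with all ratios inverted.
\end{proof}

\begin{Rem}
The last three identities are stated in~\cite{CGR} with $10$, $12$ and $12$
variables. To obtain those symmetries, sum the same $E_n(x_1,\dots,x_M)$, with
the signs $\varepsilon^j$, over the rotations of the larger polygon. The top
layer survives. In the $12$-gon the twelve decagons are distinct, and in the
$10$-gon an octagon of consecutive vertices occurs twice with the same sign and
numbering.
\end{Rem}

\begin{Rem}
An octagon has eight quadrangulations whose diagonals share a vertex, and four
with parallel diagonals. Write $[1234]$ for $[x_1,x_2,x_3,x_4]$, and so on. In
weight~5, up to reversal and \eqref{eq:flip}, one half of \eqref{eq:Q} has the
top layer
\[
\sum_{\text{cyc}}\Bigl(-4\,\IN{3,1,1}([1234],[1456],[1678])
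+2\,\IN{3,1,1}([1234],[1458],[5678])\Bigr).
\]
Its first term is the one written out in the text of~\cite[\S3]{CGR}.
\end{Rem}

\end{document}
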